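\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\newcommand{\da}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dc}{i\partial\bar\partial}
\newcommand{\ta}{\theta}
\newcommand{\tb}{\bar\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Pluripolarity of subvarieties and curves]{On the pluripolarity of singular subvarieties and curves in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an almost Stein manifold of any dimension, every $J$-analytic set, singular or not, is exactly the polar set of a plurisubharmonic function, and every $J$-holomorphic curve, closed or not, lies in such a polar set. Locally the poles along a $J$-analytic set can have order $|\log\dist|^\alpha$ for every $\alpha<1$, which is optimal. The main tool is a Skoda type potential of a closed positive current.
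\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a smooth almost complex manifold of complex dimension $n\geq2$. If $J$ is integrable and $A=\{f_1=\dots=f_m=0\}$ is an analytic set, then
$$v=\log(|f_1|^2+\dots+|f_m|^2)$$
is plurisubharmonic and $A=\{v=-\infty\}$. The aim of this article is to find a substitute for $v$ when $J$ is arbitrary.

A general structure $J$ has no holomorphic functions to put in this formula. It does have many $J$-holomorphic curves, including singular ones, and since Gromov's work \cite{g} these have been central to symplectic geometry. It is therefore natural to ask whether plurisubharmonic functions can detect them.

Rosay showed that an embedded curve is locally the polar set of a function with a $\log\log$ singularity, and that a logarithmic singularity is in general impossible (see \cite{r}). Elkhadhra extended the first result to smooth submanifolds \cite{e1}, and asked whether singular $J$-analytic sets are locally complete pluripolar \cite[Remark 1(3)]{e2}. Pli\'s \cite{p} carried the capacity theory of Bedford and Taylor \cite{bt} over to $n=2$, and deduced that the image of any $J$-holomorphic disc in a surface is pluripolar. He left open the pluripolarity of singular submanifolds in higher dimension. He also pointed out that his method does not give complete pluripolarity, which is the property used in applications such as \cite{ir}.

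We answer these questions in every dimension. There are two main results.

The first is Theorem \ref{complete}. In an almost Stein manifold, every $J$-analytic set $A$ of positive codimension equals $\{v=-\infty\}$ for a global plurisubharmonic function $v$ which is smooth outside $A$. Moreover, near any point of $A$ and for any $\alpha<1$, there is a plurisubharmonic function comparable to $-|\log\dist(\cdot,A)|^\alpha$. To our knowledge this order is new even for smooth curves. By Rosay's example one cannot take $\alpha=1$, and by Proposition \ref{sharp} no positive $\alpha$ is possible globally.

The second is Theorem \ref{curves}. The image of an arbitrary $J$-holomorphic map from a Riemann surface to an almost Stein manifold lies in the polar set of a global plurisubharmonic function. The map need not be proper or extendable, and its image may be dense. In $\C^n$ this follows from Josefson's theorem \cite{j}, and on surfaces it is due to Pli\'s. For $n\geq3$ it is special to curves: the corresponding statement for non-closed complex surfaces is false (Section \ref{examples}).

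Both results come from Theorem \ref{potential}, which attaches a potential to every closed positive current. Its model is the Lelong--Skoda potential in $\C^n$ \cite{sk}. The difficulty is that non-integrability produces errors which are not integrable against the current. The most singular ones cancel (Lemma \ref{cancel}), and the rest are absorbed by weakening the kernel slightly, in the spirit of Rosay's $\log\log$ function. For a non-closed curve we must also produce a closed current concentrated near it. Here we borrow the idea of mass concentration from Demailly and P\u aun \cite{dp}, but use Hahn--Banach duality, as in \cite{su,la}, in place of the Monge--Amp\`ere equation. This step needs poles of order greater than $1-1/n$, so the improvement on $\log\log$ is essential.

\section{Preliminaries}

\subsection{Almost complex manifolds and plurisubharmonic functions}

As in \cite{p} we write $d=\da+\db-\ta-\tb$, where $\ta$ and $\tb$ have bidegrees $(2,-1)$ and $(-1,2)$ and are of order zero. The operators $\da,\db$ obey the Leibniz rule and commute with pull-back by $J$-holomorphic maps. From $d^2=0$ we get, for a function $u$,
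\begin{equation}\label{ident}
\db\da u=-\da\db u,\qquad \db^2u=\tb\da u,\qquad \db\da\db u=-\da\db^2u-\tb\ta\db u.
\end{equation}
We put $d^c=i(\db-\da)$, so that $(dd^cu)^{1,1}=2\dc u$. We fix a positive $(1,1)$-form $\omega$. Distances and the balls $B(x,t)$ refer to its metric.

An upper semicontinuous function is \emph{plurisubharmonic} if it is subharmonic or $\equiv-\infty$ on every $J$-holomorphic disc, and is not $\equiv-\infty$ on any component of its domain. Such functions are locally integrable, and a $\mathcal C^2$ function $u$ is plurisubharmonic iff $\dc u\geq0$ (see \cite{pa,hl}). There is an embedded $J$-holomorphic disc through every point in every direction \cite{nw}.

We call $M$ \emph{almost Stein} if it has a smooth exhaustion $\rho$ with $\dc\rho>0$. Small balls are almost Stein. A set is \emph{pluripolar} if it is locally contained in the \emph{polar set} $\{v=-\infty\}$ of a plurisubharmonic function.

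The letters $C,c$ denote positive constants, uniform on compact sets and independent of the parameter $\ep$ used below. We write $f\approx g$ if $cg\leq f\leq Cg$.

\subsection{Positive currents and subvarieties}

For a $2p$-form $\sigma$ and a complex $p$-plane $P\subset T_yM$, let $\sigma(P)$ be the value of $\sigma$ on the unit oriented $2p$-vector of $P$. A \emph{positive current of bidimension $(p,p)$} is a current
$$T(\sigma)=\int\sigma(P)\,d\mu(y,P),$$
where $\mu$ is a positive Radon measure on the bundle of complex $p$-planes. This is strong positivity; for $p=1$ and $p=n-1$ it is the usual notion. The image of $\mu$ on $M$ is denoted by $\|T\|$. If $T$ is closed then, by bidegree,
\begin{equation}\label{closed}
T(\da\sigma_1)=T(\db\sigma_2)=0
\end{equation}
for compactly supported $\mathcal C^1$ forms $\sigma_1,\sigma_2$ of bidegrees $(p-1,p)$ and $(p,p-1)$.

\begin{lm}\label{power}
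If $\sigma$ is a real $2$-form with $\sigma^{1,1}\geq0$, then $\sigma^p\geq(\sigma^{1,1})^p$ on complex $p$-planes.
\end{lm}

\begin{proof}
Put $\tau=\sigma^{2,0}$. On such a plane, $\sigma^p-(\sigma^{1,1})^p$ is a positive combination of the forms $(\sigma^{1,1})^{p-2j}\wedge\tau^j\wedge\bar\tau^j$, $j\geq1$. These are nonnegative because $\tau^j$ is a $(2j,0)$-form.
\end{proof}

By a \emph{$J$-subvariety} we mean a finite union of closed discrete sets and of sets $\supp T$ of the following kind. The current $T$ is closed and positive of bidimension $(p,p)$ with $1\leq p\leq n-1$, and its lower density
$$\liminf_{s\to0}s^{-2p}\|T\|(B(x,s))$$
is bounded below by a positive constant on a dense subset of $\supp T$. This covers the usual notions of a singular submanifold.

(a) Let $f\colon Y\to M$ be a proper $J$-holomorphic map, with $\dim_\C Y=p<n$, which is an immersion on a dense set. Then $f(Y)$ is a $J$-subvariety, with $T=f_*[Y]$. All closed singular $J$-holomorphic curves are of this form.

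(b) A \emph{$J$-analytic set} of dimension $q<n$, in the sense of \cite{e2}, is the last term of a chain of closed sets $\emptyset=A_{-1}\subset A_0\subset\dots\subset A_q$. Here $Y_p=A_p\setminus A_{p-1}$ is a $J$-complex submanifold of dimension $p$ whose volume is locally finite in $M$. For $p\geq1$ the boundary of $[Y_p]$ is a flat current of dimension $2p-1$, supported in a set of zero $\mathcal H^{2p-1}$ measure. It therefore vanishes \cite[4.1.20]{f}, and $A_q$ is a $J$-subvariety.

\subsection{Weights}

We call a locally integrable function $G\colon M\to[1,+\infty]$ a \emph{weight} if there are $\mathcal C^2$ functions $G_\ep\geq1$, $0<\ep\leq1$, and a continuous function $C_G\geq0$ such that:
\begin{enumerate}
\item $\dc G_\ep\leq C_G\,G_\ep\,\omega$;
\item there are continuous functions $G'_\ep\geq1$ which increase to $G$ as $\ep\downarrow0$, with $G_\ep-G'_\ep\to0$ locally uniformly.
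\end{enumerate}
A finite sum of weights is a weight. The next lemma is the device of Diederich--Forn\ae ss \cite{df} and Ohsawa--Sibony \cite{os}.

\begin{lm}\label{weight}
Let $G$ be a weight, and let $h$ be a smooth function on an open set $U$ with $\dc h\geq(C_G+1)\omega$. Then $h-\log G$ is plurisubharmonic on $U$. If moreover $0<\eta<1$ and
$$\eta\, i\da h\wedge\db h\leq(1-\eta)\,\omega\quad\text{on }U,$$
then $-G^\eta e^{-\eta h}$ is plurisubharmonic on $U$.
\end{lm}

\begin{proof}
For $g=\log G_\ep$ we have $\dc(h-g)\geq\omega+i\da g\wedge\db g$. Hence $h-g$ is plurisubharmonic, and $v=-e^{\eta(g-h)}$ satisfies
$$\dc v\geq\eta|v|\big(\omega+i\da g\wedge\db g-\eta\, i\da(g-h)\wedge\db(g-h)\big).$$
This is nonnegative, because $|x|^2-\eta|x-y|^2\geq-\frac{\eta}{1-\eta}|y|^2$ for $x,y\in\C$. The functions $\log t$ and $t^\eta$ are Lipschitz on $[1,\infty)$. So by (2) the limits are upper semicontinuous and satisfy the submean inequality on discs.
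\end{proof}

\section{Basic estimates}\label{basic}

In this section $Z$ is a $J$-complex submanifold of an almost complex manifold $X$ with a positive $(1,1)$-form $\omega$, and we work near a point of $Z$. Choose a smooth map $w=(w_1,\dots,w_m)$ to $\C^m$ such that $Z=\{w=0\}$ and $dw$ is surjective and complex linear at the points of $Z$. Put $r=|w|$, so that $\db w_j=O(r)$. We may assume that $r^2<1/e$ and that $\da w$ is surjective everywhere. Outside $Z$ define
$$\vp=\log r^2,\qquad\Theta=\dc\vp,\qquad a=r^{-2}\sum\bar w_j\da w_j,$$
$$H=r^{-2}\sum i\da w_j\wedge\overline{\da w_j},\qquad R=ia\wedge\bar a,\qquad F=H-R.$$
Then $F\geq0$ and $R^2=0$, so that
\begin{equation}\label{binom}
H^j=F^j+jR\wedge F^{j-1}.
\end{equation}
The first lemma is a form of the computation in \cite{r,e1}.

\begin{lm}\label{levi}
We have $\Theta=F+E_1$ and $i\da\vp\wedge\db\vp=R+E_2$, where $E_j=O(1/r)$ and
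$$\pm E_j\leq\delta H+C\delta^{-1}\omega\qquad\text{for all }0<\delta\leq1.$$
\end{lm}

\begin{proof}
At the points of $Z$ the kernel of $\da w$ is $T^{1,0}Z$. The form $\da\db w_j$ vanishes on it, because $w_j|_Z=0$. Hence for every $(1,0)$-vector $\xi$,
$$|\da\db w_j(\xi,\bar\xi)|\leq C(|\xi||\da w(\xi)|+r|\xi|^2).$$
Also $\da\vp=a+O(1)$, $|a(\xi)|\leq|\da w(\xi)|/r$, and
$$\dc r^2=r^2H+2\re\sum\bar w_j\,\dc w_j+O(r^2).$$
Since $\Theta=r^{-2}\dc r^2-i\da\vp\wedge\db\vp$, both errors satisfy
$$|E_j(\xi,\bar\xi)|\leq C\big(|\xi||\da w(\xi)|/r+|\xi|^2\big).\qedhere$$
\end{proof}

Let $S^j$ be the class of smooth forms outside $Z$ whose derivatives of order $l$ are $O(r^{j-l})$ for all $l\geq0$. Thus $\da\vp\in S^{-1}$ and $\Theta\in S^{-2}$. Counting derivatives would give only $\da\vp\wedge\db\Theta\in S^{-4}$, but two orders are gained.

\begin{lm}\label{cancel}
Put $\sigma=\db^2\vp$. Then $\sigma\in S^{-1}$, and the forms
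$$\da\vp\wedge\da\sigma,\qquad\db\Theta,\qquad\da\vp\wedge\db\Theta$$
and their conjugates belong to $S^{-2}$.
\end{lm}

\begin{proof}
By \eqref{ident}, $\sigma=r^{-2}\tau$, where
$$\tau=\tb\da r^2=\sum\big(\bar w_j\,\tb\da w_j+w_j\,\tb\da\bar w_j\big).$$
The forms $\da\bar w_j$ and $\tb\da\bar w_j$ vanish at the points of $Z$. So the smooth forms $\tau$ and $\da\tau$ vanish there too. It follows that $\sigma\in S^{-1}$ and
$$\da\sigma+\da\vp\wedge\sigma=r^{-2}\da\tau\in S^{-1}.$$
By \eqref{ident} again, $\db\Theta+i\da\sigma\in S^{-1}$. Since $\da\vp\wedge\da\vp=0$, the claims follow.
\end{proof}

Fix $0<\beta<1$ and put $N=(n+2)/(1-\beta)$. For $t\leq-1$ and $0<\ep\leq1$ let
$$k(t)=k_\ep(t)=\big(|t|+\ep e^{-Nt}\big)^{\beta-1}.$$
As $\ep\downarrow0$ these functions increase to $|t|^{\beta-1}$, uniformly on $(-\infty,-1]$. Direct differentiation gives
\begin{equation}\label{k}
\frac{1-\beta}{|t|}\leq\frac{k'(t)}{k(t)}=(1-\beta)\frac{1+N\ep e^{-Nt}}{|t|+\ep e^{-Nt}}\leq n+2.
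\end{equation}
Below, $k$ and $k'$ are evaluated at $\vp$ unless another argument is shown. For fixed $\ep$ we have $k\in S^{2n+4}$. Put
$$\psi=\psi_\ep=1+\int_\vp^{-1}k(t)\,dt.$$
This function is $\mathcal C^2$ across $Z$. Since $k$ is increasing and at most $1$,
\begin{equation}\label{psi}
|\vp|k\leq\psi\leq|\vp|^\beta/\beta.
\end{equation}

\begin{lm}\label{psilevi}
$\dc\psi\leq C\psi\,\omega-ck'H$.
\end{lm}

\begin{proof}
We have $-\dc\psi=k(F+E_1)+k'(R+E_2)$ and $kF+k'R\geq k'H/(n+2)$. Apply Lemma \ref{levi} to $E_2$ with a small constant $\delta_0$, and to $E_1$ with $\delta=\delta_0k'/k$. This gives
$$-\dc\psi\geq ck'H-C(k^2/k'+k')\,\omega.$$
By \eqref{k} and \eqref{psi}, $k^2/k'+k'\leq C|\vp|k\leq C\psi$.
\end{proof}

For $1\leq p\leq n-1$ consider the real $(p,p)$-form
$$K=K_\ep=k\,i\da\vp\wedge\db\vp\wedge\Theta^{p-1}.$$
It belongs to $S^4$. So it extends across $Z$ as a $\mathcal C^2$ form whose derivatives of order at most $2$ vanish on $Z$.

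\begin{prp}\label{kernel}
Outside $Z$, on every complex $(p+1)$-plane,
$$\dc K\leq-ck'H^{p+1}+C|\vp|k\,F^p\wedge\omega+Ckr^{-2p}\omega^{p+1}.$$
\end{prp}

\begin{proof}
Terms with a factor $p-1$ are absent if $p=1$. Since $\db\da\vp=i\Theta$,
$$-\db K=k\,\db\vp\wedge\Theta^p+ik\,\da\vp\wedge\sigma\wedge\Theta^{p-1}+kY,$$
where $Y=-i(p-1)\da\vp\wedge\db\vp\wedge\db\Theta\wedge\Theta^{p-2}$. By Lemma \ref{cancel}, $Y\in S^{1-2p}$, and therefore $\da(kY)=O(kr^{-2p})$.

The derivative of $k$ in the middle term is killed by the factor $\da\vp$. Moreover $\da(\da\vp\wedge\sigma\wedge\Theta^{p-1})$ is a linear combination of
$$\bar\sigma\wedge\sigma\wedge\Theta^{p-1},\qquad\da\vp\wedge\da\sigma\wedge\Theta^{p-1},\qquad(p-1)\,\da\vp\wedge\sigma\wedge\da\Theta\wedge\Theta^{p-2}.$$
By Lemma \ref{cancel} these three forms lie in $S^{-2p}$, and so does $\db\vp\wedge\da\Theta\wedge\Theta^{p-1}$. Hence
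$$-\dc K=k'\,i\da\vp\wedge\db\vp\wedge\Theta^p+k\,\Theta^{p+1}+O(kr^{-2p}).$$

Now insert the decompositions of Lemma \ref{levi}. The terms with at least two factors $E_j$ are $O(kr^{-2p})$. By \eqref{binom} and \eqref{k}, the terms with no such factor give
$$k'R\wedge F^p+kF^{p+1}\geq\frac{k'}{n+2}H^{p+1}.$$
For the terms with one factor $E_j$ we use $0\leq F,R\leq H$. Taking $\delta=\delta_0$ in the first estimate below and $\delta=\delta_0k'/k$ in the second, we get
\begin{align*}
k'(E_2\wedge F^p+pR\wedge F^{p-1}\wedge E_1)&\geq-(p+1)k'\big(\delta_0H^{p+1}+C\delta_0^{-1}H^p\wedge\omega\big),\\
(p+1)kF^p\wedge E_1&\geq-(p+1)\Big(\delta_0k'H^{p+1}+C\delta_0^{-1}\frac{k^2}{k'}F^p\wedge\omega\Big).
\end{align*}
Choose $\delta_0$ small. It remains to note that $k'H^p\wedge\omega=O(kr^{-2p})$ and $k^2/k'\leq C|\vp|k$.
\end{proof}

\section{The potential of a closed positive current}

We apply Section \ref{basic} to $X=M\times M$ and the diagonal $Z$. Let $w(x,y)$ be the components of $\exp_x^{-1}y$ in a local unitary frame. On the diagonal $dw(\xi,\eta)=\eta-\xi$, which is complex linear. Since $r=\dist(x,y)$, the objects $\vp$, $\Theta$ and $K$ do not depend on the frame. On a slice $\{x\}\times M$ the form $r^2H$ is a constant multiple of $\omega$, up to $O(r)$. For a plane $P\subset T_yM$ we write $F^p(P)$ for $F^p(0\times P)$, and similarly for other forms.

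In this section $T$ is a closed positive current of bidimension $(p,p)$, $1\leq p\leq n-1$, represented by a measure $\mu$. The point $x$ stays in a compact set, $r_0>0$ is small, and integrals are taken in $(y,P)$. We begin with a version of the Lelong--Jensen formula. For Lelong numbers on almost complex manifolds see \cite{e2} and the references there.

\begin{lm}\label{jensen}
For $0<2s\leq t\leq r_0$,
$$s^{-2p}\|T\|(B(x,s))+\int_{0<r<t/2}F^p(P)\,d\mu\leq C\int_{t/2\leq r\leq t}r^{-2p}\,d\|T\|.$$
\end{lm}

\begin{proof}
We work on the slice $\{x\}\times M$. Put $\phi=\vp+r^{1/2}=\vp+e^{\vp/4}$. By Lemma \ref{levi},
$$\dc\phi\geq F+\tfrac1{16}r^{1/2}H-Cr^{-1}\omega,\qquad i\da\phi\wedge\db\phi\geq R-Cr^{-1}\omega.$$
Here $r^{1/2}H\approx r^{-3/2}\omega$. So for $r\leq r_0$ we have $\dc\phi\geq F$ and $\dc\phi+i\da\phi\wedge\db\phi\geq H$.

The function $v_s=\log(e^\phi+s^2)$ is of class $\mathcal C^2$. With $\lambda=e^\phi/(e^\phi+s^2)$,
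$$\dc v_s=\lambda\,\dc\phi+\lambda(1-\lambda)\,i\da\phi\wedge\db\phi.$$
This form dominates both $\lambda F$ and $\lambda(1-\lambda)H$. In particular it is at least $cs^{-2}\omega$ on $B(x,s)$.

Let $0\leq\chi\leq1$ be a cut-off function supported in $B(x,t)$, equal to $1$ on $B(x,t/2)$, with $|d\chi|\leq C/t$. By Lemma \ref{power} and the closedness of $T$,
$$T\big(\chi(2\dc v_s)^p\big)\leq T\big(\chi(dd^cv_s)^p\big)=-T\big(d\chi\wedge d^cv_s\wedge(dd^cv_s)^{p-1}\big).$$
The equality holds for $\mathcal C^2$ functions by approximation. The last form is supported in $\{t/2\leq r\leq t\}$ and is $O(t^{-2p})$, uniformly in $s$. This bounds the first term in the statement. Letting $s\to0$ bounds the second.
\end{proof}

In particular $\|T\|(B(x,s))\leq Cs^{2p}$, and therefore
\begin{equation}\label{finite}
\int_{0<r<r_0}\big(F^p(P)+r^{1-2p}\big)\,d\mu\leq C.
\end{equation}

\begin{lm}\label{fibre}
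Let $L$ be a real $(p,p)$-form of class $\mathcal C^2$ on $M\times M$ whose support is proper over the first factor. Put $U(x)=T(L|_{\{x\}\times M})$. Then $U$ is of class $\mathcal C^2$, and for every complex line $l\subset T_xM$,
$$(\dc U)(l)=\int(\dc L)(l\times P)\,d\mu.$$
\end{lm}

\begin{proof}
Pull $L$ back to $\D\times M$ by a $J$-holomorphic disc tangent to $l$, and write
$$L=L_0+d\zeta\wedge L_1+d\bar\zeta\wedge L_2+d\zeta\wedge d\bar\zeta\wedge L_3,$$
where the $L_j$ are forms on $M$ depending on $\zeta$. The coefficient of $d\zeta\wedge d\bar\zeta$ in $\da\db L$ is
$$\frac{\da^2L_0}{\da\zeta\da\bar\zeta}-\da\frac{\da L_1}{\da\bar\zeta}+\db\frac{\da L_2}{\da\zeta}+\da\db L_3,$$
where now $\da$ and $\db$ act on $M$. By \eqref{closed}, $T$ annihilates the last three terms.
\end{proof}

\begin{thr}\label{potential}
Let $T$ be a closed positive current of bidimension $(p,p)$ on $M$, where $1\leq p\leq n-1$, and let $0<\beta<1$. Then there is a weight $G$, smooth outside $\supp T$, such that on each compact set, for small $r_0$,
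\begin{equation}\label{size}
G(x)\approx1+\int_0^{r_0}\frac{\|T\|(B(x,t))}{t^{2p}}\,\frac{dt}{t|\log t|^{1-\beta}}.
\end{equation}
\end{thr}

\begin{proof}
Let $0\leq\chi\leq1$ be a smooth function on $M\times M$, equal to $1$ near the diagonal. We take its support to be proper over the first factor and to lie where $r^2$ is smooth and less than $1/e$. Put
$$U_\ep(x)=T\big(\chi K_\ep|_{\{x\}\times M}\big),\qquad I_\ep(x)=\int\chi\,k_\ep(\vp)\,r^{-2p}\,d\|T\|.$$

\emph{Step 1: the size of $U_\ep$.} By Lemma \ref{levi} and \eqref{binom},
$$K(P)=k\Big(\tfrac1pH^p(P)-\tfrac1pF^p(P)+O(r^{1-2p})\Big).$$
Also $\frac1pH^p(P)=c_0r^{-2p}+O(r^{1-2p})$ with a universal constant $c_0>0$. Hence
$$U_\ep=c_0I_\ep+B_\ep,\qquad B_\ep(x)=\int k_\ep(\vp)\,g\,d\mu,$$
where $g$ does not depend on $\ep$ and $\int|g|\,d\mu\leq C$ by \eqref{finite}. The kernels $k_\ep$ converge uniformly. So the continuous functions $B_\ep$ are locally uniformly bounded and converge locally uniformly to a function $B$. The functions $I_\ep$ increase to
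$$I(x)=\int\chi\,|\vp|^{\beta-1}r^{-2p}\,d\|T\|,$$
which is locally integrable by Fubini's theorem, since $p<n$.

\emph{Step 2: a pointwise bound.} Let $\Pi=l\times P$, where $l\subset T_xM$ is a complex line, and let $0<r\leq r_0$. We claim that
\begin{equation}\label{plane}
(F^p\wedge\omega)(\Pi)\leq C\big(F^p(P)+r^2H^{p+1}(\Pi)\big).
\end{equation}
Identify complex planes with their $(1,0)$-parts. Take a unitary basis $e_1,\dots,e_p$ of $0\times P$. Add to a unit vector of $l\times0$ a combination of $e_1,\dots,e_p$, so as to obtain a vector $e_0$ with $\da w(e_0)\perp\da w(0\times P)$. The map $\da w$ is uniformly injective on $0\times T_yM$. So $e_0$ is bounded, and $e_0,\dots,e_p$ is uniformly comparable to a unitary basis of $\Pi$. With $b=|\da w(e_0)|$, a Gram determinant gives
$$H^{p+1}(\Pi)\geq cb^2r^{-2p-2}.$$
The left side of \eqref{plane} is at most $C$ times the sum of the principal $p\times p$ minors of $F$ in this basis. The minor which omits $e_0$ is a constant multiple of $F^p(P)$. By Hadamard's inequality and $F\leq H$, the others are at most $Cb^2r^{-2p}$. This proves \eqref{plane}.

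By \eqref{k} we have $|\vp|kr^2\leq Cr^2\vp^2k'$, and $r^2\vp^2$ is small. So Proposition \ref{kernel}, \eqref{plane} and \eqref{psi} give
$$(\dc K)(\Pi)\leq C\big(\psi F^p(P)+kr^{-2p}\big).$$

\emph{Step 3: integration.} We may assume that $\chi=1$ for $r\leq r_0$. For $r\geq r_0/2$ the forms $\chi K_\ep$ are bounded in $\mathcal C^2$, uniformly in $\ep$. Put $s_0=\log(r_0^2/4)$. By \eqref{finite}, Fubini's theorem, Lemma \ref{jensen} and the monotonicity of $k$,
\begin{align*}
\int_{0<r<r_0/2}\psi F^p(P)\,d\mu&\leq C+\int_{-\infty}^{s_0}k(s)\int_{-\infty<\vp<s}F^p(P)\,d\mu\,ds\\
&\leq C+C\int_{-\infty}^{s_0}k(s)\int_{s\leq\vp\leq s+\log4}r^{-2p}\,d\|T\|\,ds\\
&\leq C+CI_\ep(x).
\end{align*}
Lemma \ref{fibre} and Step 2 now give $\dc U_\ep\leq C(1+I_\ep)\,\omega$.

Choose a smooth function $\kappa$ on $M$ with $\kappa+B_\ep\geq1$ for all $\ep$, and put
$$G_\ep=\kappa+U_\ep,\qquad G'_\ep=\kappa+B+c_0I_\ep,\qquad G=\kappa+B+c_0I.$$
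Since $G_\ep\geq1+c_0I_\ep$, the function $G$ is a weight. It is smooth outside $\supp T$, because the kernels converge smoothly off the diagonal. Finally $G\approx1+I$, and an integration by parts in the radius gives \eqref{size}.
\end{proof}

\section{Complete pluripolarity}

\begin{thr}\label{complete}
Let $A\subset M$ be a $J$-subvariety and let $d_A=\dist(\cdot,A)$.
\begin{enumerate}
\item[(i)] If $M$ is almost Stein, there is a plurisubharmonic function $v$ on $M$, smooth on $M\setminus A$, such that $A=\{v=-\infty\}$ and
$$v=-\log|\log d_A|+O(1)$$
near each point of $A$. On an arbitrary $M$ the same holds with a function $v$ which is locally the sum of a plurisubharmonic and a smooth function.
\item[(ii)] If $M$ is almost Stein and $\Omega\Subset M$ is open, then for some $\alpha>0$ there is a plurisubharmonic function $v$ on $\Omega$, smooth outside $A$, with $v\approx-|\log d_A|^\alpha$ near $A$.
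\item[(iii)] On an arbitrary $M$ and for every $0<\alpha<1$, each point of $A$ has a neighbourhood with a plurisubharmonic function $v\approx-|\log d_A|^\alpha$ which is smooth outside $A$.
\end{enumerate}
\end{thr}

\begin{proof}
We first show that for every $0<\beta<1$ there is a weight $G$, smooth outside $A$, with $G\approx|\log d_A|^\beta$ near each point of $A$. Since weights can be added, it is enough to consider two cases.

Suppose that $A$ is discrete. Put $G=1+\sum_{x\in A}\chi_x\lim_{\ep\to0}\psi_{x,\ep}$. Here $\psi_{x,\ep}$ is the function $\psi_\ep$ for $Z=\{x\}$, and the $\chi_x$ are cut-off functions with small disjoint supports, equal to $1$ near $x$. By Lemma \ref{psilevi}, $G$ is a weight.

Suppose that $A=\supp T$. Take $G$ from Theorem \ref{potential}. By Lemma \ref{jensen} and the density assumption, $\|T\|(B(x,t))\geq ct^{2p}$ for all small $t$ and all $x$ in a dense subset of $A$, with $c$ locally uniform. Hence for any $x$ near $A$,
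$$\|T\|(B(x,t))\geq ct^{2p}\qquad\text{when }3d_A(x)<t\leq r_0.$$
On the other hand this mass is at most $Ct^{2p}$, and it vanishes for $t<d_A(x)$. So \eqref{size} gives $G\approx|\log d_A|^\beta$.

We now apply Lemma \ref{weight}, with $\rho$ denoting a strictly plurisubharmonic exhaustion.

For (i) take $v=(h-\log G)/\beta$, where $h$ is a rapidly increasing convex function of $\rho$. On an arbitrary $M$ take $v=-\beta^{-1}\log G$.

For (ii) take $v=-G^\eta e^{-\eta h}$, where $h$ is a large multiple of $\rho$ and $\eta$ is small.

For (iii) choose $\beta,\eta<1$ with $\beta\eta=\alpha$, and let $h$ be a large multiple of $\dist(\cdot,x_0)^2$, where $x_0$ is the given point. Since $dh(x_0)=0$, both hypotheses of Lemma \ref{weight} hold near $x_0$. Take again $v=-G^\eta e^{-\eta h}$.
\end{proof}

The arguments of \cite{ir} and \cite{de} now apply to singular sets.

\begin{crl}
Let $A$ be a $J$-subvariety of an almost Stein manifold $M$.
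\begin{enumerate}
\item[(i)] Let $u\colon\D\to M$ be $J$-holomorphic with relatively compact image. Suppose that $d_A(u(te^{i\vartheta}))\to0$ as $t\to1$, for all $\vartheta$ in a set of positive measure. Then $u(\D)\subset A$.
\item[(ii)] The set $A$ has a basis of almost Stein neighbourhoods.
\end{enumerate}
\end{crl}

\begin{proof}
Let $v$ be the function from Theorem \ref{complete}(i).

(i) The function $v\circ u$ is bounded above. By Fatou's lemma its means over the circles $|\zeta|=t$ tend to $-\infty$ as $t\to1$. These means are nondecreasing, so $v\circ u\equiv-\infty$.

(ii) Let $W$ be an open neighbourhood of $A$. Choose a convex increasing $\lambda$ such that $v_1=v+\lambda(\rho)$ is positive outside $W$. Let $g$ be a smooth convex function on $(-\infty,0)$ which vanishes on $(-\infty,-1]$ and tends to $+\infty$ at $0$. Then $A\subset\{v_1<0\}\subset W$, and $\rho+g(v_1)$ is a smooth strictly plurisubharmonic exhaustion of $\{v_1<0\}$.
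\end{proof}

\section{Pluripolarity of arbitrary curves}

A piece of a $J$-holomorphic curve need not extend to a closed one, so Theorem \ref{complete} does not apply to it. We replace the missing extension by a closed current. In this section $M$ is almost Stein, with exhaustion $\rho$.

\begin{lm}\label{concentration}
Let $\Omega\Subset M$ be open. There are constants $C,c>0$ with the following property. For every continuous $(1,1)$-form $\gamma\geq0$ with compact support in $\Omega$, there is a closed positive current $T$ of bidimension $(1,1)$ on $\Omega$ such that
$$\|T\|(\Omega)\leq C\qquad\text{and}\qquad T(\gamma)\geq c\Big(\int_\Omega\gamma^n\Big)^{1/n}.$$
\end{lm}

\begin{proof}
For a continuous real $(1,1)$-form $\gamma'$ with compact support in $\Omega$, let $q(\gamma')$ be the infimum of those $t\geq0$ for which
$$\gamma'\leq(t\,dd^c\rho+d\vartheta)^{1,1}\quad\text{on }\Omega$$
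for some smooth real $1$-form $\vartheta$ with compact support in $\Omega$. The functional $q$ is finite and sublinear. If $t$ and $\vartheta$ are admissible for $\gamma$, then Lemma \ref{power} and Stokes' theorem give
$$\int_\Omega\gamma^n\leq\int_\Omega(t\,dd^c\rho+d\vartheta)^n=t^n\int_\Omega(dd^c\rho)^n.$$
Hence $q(\gamma)\geq c(\int\gamma^n)^{1/n}$.

By the Hahn--Banach theorem there is a linear functional $T\leq q$ with $T(\gamma)=q(\gamma)$. Extend it by zero to forms of the other bidegrees. Since $q$ vanishes on nonpositive forms and on the forms $\pm(d\vartheta)^{1,1}$, the current $T$ is positive and closed. Finally $T(\chi\omega)\leq q(\chi\omega)\leq C$ for every cut-off function $0\leq\chi\leq1$.
\end{proof}

\begin{prp}\label{piece}
Let $\Omega\Subset M$ be open, and let $Z\subset\Omega$ be a connected one-dimensional $J$-complex submanifold, not necessarily closed. Then there is a negative plurisubharmonic function $v\in L^1(\Omega)$ with $v=-\infty$ on $Z$.
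\end{prp}

\begin{proof}
Fix an open set $\Omega'$ with $\Omega\Subset\Omega'\Subset M$, and a number $\beta$ with $1-1/n<\beta<1$. We use the notation of Section \ref{basic} for $Z\subset M$, near a point $x_0\in Z$. Let $\chi\geq0$ be a smooth cut-off function supported in that neighbourhood and equal to $1$ near $x_0$.

For large $\ell$ take $\ep=\ell e^{-N\ell}$. By Lemma \ref{psilevi}, with a large constant $C_1$ independent of $\ell$,
$$\gamma_\ell:=\chi\,(C_1\psi\,\omega-\dc\psi)\geq c\chi\,(\psi\,\omega+k'H)\geq0.$$
Consider the shell $\{-\ell-1\leq\vp\leq-\ell\}\cap\{\chi=1\}$. Its volume is at least $ce^{-(n-1)\ell}$. On it we have $\ep e^{-N\vp}\approx\ell$. So \eqref{k} and \eqref{psi} give, on the shell,
$$k'\approx k\approx\ell^{\beta-1},\qquad\psi\geq c\ell^\beta,\qquad H^{n-1}\wedge\omega\geq ce^{(n-1)\ell}\omega^n.$$
Therefore
$$\int\gamma_\ell^n\geq c\,\ell^{\beta+(n-1)(\beta-1)}=c\,\ell^{n\beta-n+1}\longrightarrow\infty.$$

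Let $T_\ell$ be the current on $\Omega'$ given by Lemma \ref{concentration} for $\gamma_\ell$. The masses of the $T_\ell$ are bounded, and $T_\ell(\gamma_\ell)\to\infty$. We have
$$\chi\,\da\db\psi-\psi\,\da\db\chi=\da(\chi\db\psi)+\db(\psi\da\chi).$$
So \eqref{closed} and \eqref{psi} give
$$T_\ell(\gamma_\ell)=T_\ell\big(\psi\,(C_1\chi\omega-\dc\chi)\big)\leq C\int_{\supp\chi}|\vp|^\beta\,d\|T_\ell\|.$$
If $\ell_j$ grows fast enough, then $T=\sum2^{-j}T_{\ell_j}$ is a closed positive current of finite mass on $\Omega'$ with
\begin{equation}\label{infinite}
\int_{\supp\chi}|\vp|^\beta\,d\|T\|=\infty.
\end{equation}

Let $G$ be the weight on $\Omega'$ given by Theorem \ref{potential} for $T$, with $p=1$ and the same $\beta$. Let $Z'\subset Z$ be a compact neighbourhood, in $Z$, of $Z\cap\supp\chi$. For $y\in\supp\chi$ the area of $Z'\cap B(y,t)$ is at least $ct^2$ whenever $C|w(y)|<t\leq r_0$. By \eqref{size}, Fubini's theorem and \eqref{infinite},
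$$\int_{Z'}G\,d\mathcal H^2\geq c\int_{\supp\chi}\Big(\int_{C|w(y)|<t\leq r_0}\frac{dt}{t|\log t|^{1-\beta}}\Big)\,d\|T\|(y)=\infty.$$

Let $h$ be a large multiple of $\rho$ and let $\eta>0$ be small. By Lemma \ref{weight}, the function $v=-G^\eta e^{-\eta h}$ is plurisubharmonic on $\Omega$. It is integrable there, since $G\in L^1_{loc}(\Omega')$. Its restriction to $Z$ does not belong to $L^{1/\eta}(Z')$. But a subharmonic function on a connected Riemann surface is either $\equiv-\infty$ or locally in every $L^s$, $s<\infty$. Hence $v\equiv-\infty$ on $Z$.
\end{proof}

\begin{thr}\label{curves}
Let $M$ be an almost Stein manifold of dimension $n\geq2$. Let $S$ be a Riemann surface with at most countably many components, and let $u\colon S\to M$ be any $J$-holomorphic map. Then there is a plurisubharmonic function on $M$ which equals $-\infty$ on $u(S)$.

In particular, the image of any $J$-holomorphic curve in any almost complex manifold of dimension $n\geq2$ is pluripolar.
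\end{thr}

\begin{proof}
Put $E=u(S)$ and $\Omega_j=\{\rho<j\}$. Let $S'$ be a component of $u^{-1}(\Omega_{j+2})$. If $u$ is not constant on $S'$, it embeds some small disc of $S'$, and we let $Z$ be the image of this disc. Otherwise we let $Z$ be a small embedded $J$-holomorphic disc through the point $u(S')$. Proposition \ref{piece} gives a negative integrable plurisubharmonic function on $\Omega_{j+2}$ which equals $-\infty$ on $Z$. Since $S'$ is connected, it equals $-\infty$ on $u(S')$.

There are countably many components. Summing these functions with small positive coefficients, we obtain a nonpositive plurisubharmonic function $v_j$ on $\Omega_{j+2}$ with
$$v_j=-\infty\ \text{ on }E\cap\Omega_{j+2},\qquad\|v_j\|_{L^1(\Omega_{j+2})}\leq2^{-j}.$$

We glue as in \cite{p}. Let $\tilde v_j=\max\{v_j,\rho-j-1\}$ on $\Omega_{j+2}$, and $\tilde v_j=\rho-j-1$ elsewhere. This function is plurisubharmonic on $M$. It satisfies $v_j\leq\tilde v_j\leq0$ on $\Omega_j$, and $\tilde v_j\leq-1$ on $E\cap\Omega_j$. So $\sum_{j\geq1}\tilde v_j$ is plurisubharmonic on $M$ and equals $-\infty$ on $E$.

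The last statement follows by applying the first in small balls.
\end{proof}

\section{Examples}\label{examples}

Consider Rosay's structure on $\C^2$ \cite[Part III]{r}. Its discs $(z(\zeta),w(\zeta))$ are the solutions of
$$z_{\bar\zeta}=0,\qquad w_{\bar\zeta}=\bar w\,\overline{z_\zeta}.$$
Along them $w_{\zeta\bar\zeta}=w|z_\zeta|^2$, so $|z|^2+|w|^2$ is a strictly plurisubharmonic exhaustion. The line $A=\{w=0\}$ is $J$-holomorphic. Rosay proved that no plurisubharmonic function near $0$, of class $\mathcal C^2$ off its polar set, satisfies $v\leq\log|w|$. So Theorem \ref{complete}(iii) fails for $\alpha=1$. We now show that (ii) cannot be made global.

\begin{prp}\label{sharp}
Let $\alpha>0$. For Rosay's structure there is no plurisubharmonic function $v$ on $\C^2$ such that, near each point of $A$, we have $v\leq-c|\log|w||^\alpha$ for some $c>0$.
\end{prp}

\begin{proof}
Fix $0<b<\min\{\alpha,1\}$ and a large number $R_0$. Put
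$$L=-\log|w|^2,\qquad x=|z|^2/R_0^2,\qquad f=(1-x)^2,\qquad\Lambda=L^bf.$$
Let $L_0=4R_0^2$ and $D=\{|z|<R_0,\ L_0<L<\infty\}$.

Along a disc with $z=z_0+\zeta$, the equation gives $L_{\zeta\bar\zeta}=-4-2\re(L_\zeta\,\bar w/w)$, and $L_\zeta(0)$ can be prescribed freely. Choose $L_\zeta(0)=-sLw/\bar w$ with $s\geq0$. Then at $\zeta=0$,
$$L^{-b}\Lambda_{\zeta\bar\zeta}\geq f_{z\bar z}+bf\,(2s-s^2-4/L)-2bs|f_{\bar z}|.$$
Here $f_{z\bar z}=(4x-2)/R_0^2$ and $|f_{\bar z}|\leq2(1-x)/R_0$. If $x\geq3/4$, take $s=0$; the right side is at least $R_0^{-2}-4/L>0$. If $x<3/4$, take $s=1$; it is at least
$$-2R_0^{-2}+\tfrac b{16}\big(1-R_0^{-2}-16/R_0\big)>0.$$
So through each point of $D$ passes a disc along which $\Lambda$ is strictly subharmonic near that point.

Suppose that $v$ exists, and let $m>0$. The function $v+m(\Lambda-L_0^b)$ tends to $-\infty$ as $w\to0$ in $D$. By the above it has no finite local maximum in $D$. On the rest of $\partial D$ it is at most $\sup_{\bar D}v$, so this bound holds throughout $D$. Letting $m\to\infty$ gives $v=-\infty$ on the nonempty open set $D\cap\{\Lambda>L_0^b\}$, which is impossible.
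\end{proof}

Next we check that Theorem \ref{curves} has no analogue for complex surfaces. Let $g$ be a smooth function on $\C$ which vanishes exactly on $\{\re z_1\leq0\}$. Let $J$ be the structure on $\C^3$ whose $(1,0)$-forms are spanned by
$$dz_1,\qquad dz_2,\qquad dw-g(z_1)\,d\bar z_2.$$
Then $Y=\{w=0,\ \re z_1<0\}$ is a non-closed $J$-complex surface. Suppose that $v$ is plurisubharmonic on a small Euclidean ball $B$ centred at $0$ and equals $-\infty$ on $Y\cap B$. The lines $\{z_2=\mathrm{const},\ w=0\}$ are $J$-holomorphic, so $v=-\infty$ on all of $\{w=0\}\cap B$. Each slice $\{z_1=t\}$ is a complex surface with holomorphic coordinates $z_2$ and $w-g(t)\bar z_2$. For $\re t>0$, the set $\{w=0\}$ is a totally real plane in this slice, and no open piece of it is pluripolar there. Hence $v=-\infty$ on $B\cap\{\re z_1>0\}$, a contradiction.

\section{Open Problems}

The results above leave the following questions.

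\medskip
{\bf Question 1.} Can the supremum of the exponents $\alpha$ in Theorem \ref{complete}(ii) be expressed through the domain and the Nijenhuis tensor along $A$?

\medskip
{\bf Question 2.} The last example uses a structure which is not real analytic. Does Theorem \ref{curves} extend to non-closed submanifolds of higher dimension when $J$ is real analytic?

\medskip
{\bf Question 3.} How much smoothness of $J$ does Theorem \ref{complete} need? Ivashkovich and Rosay \cite{ir} asked whether embedded curves are locally complete pluripolar when $J$ is only Lipschitz. Our proof uses more derivatives and does not decide this.

\end{document}
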